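# A short geometric proof of the Morgan–Reck theorem on E-optimal resolvable designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan and Reck characterized the E-optimal resolvable designs with two blocks per replicate, and found the Schur-best among them. We give a short, self-contained proof. For a design attaining the E-bound, a certain matrix is the Gram matrix of points on a sphere of radius less than 1, and the squared distances between these points are even integers. The distinct points therefore form a regular simplex. The characterization and the Schur ordering are both read off from this simplex. The proof needs no upper bound on the number of replicates, and it shows exactly when the Schur ordering is strict.

## 1. The theorem

Fix integers $k_1\ge k_2\ge2$ and $r\ge2$, and let $v=k_1+k_2$. A *design* $d$ is a list $B_1,\dots,B_r$ of $k_1$-subsets of $\{1,\dots,v\}$. Its $h$th replicate consists of $B_h$ and its complement. Let $\Pi_h$ be the orthogonal projection of $\mathbb R^v$ that averages a vector over each of these two blocks. The usual information matrix is
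$$C=\sum_{h=1}^r(I-\Pi_h).$$
Let $z(d)$ be the list of its $v-1$ eigenvalues on $\mathbf 1^\perp$. The design is *connected* if $\min z(d)>0$, and *E-optimal* if it maximizes $\min z(d)$.

For real lists of equal length, write $x\prec y$ if they have the same sum and, for every $l$, the $l$ largest entries of $x$ sum to at most the $l$ largest entries of $y$. Equivalently, $\sum f(x_i)\le\sum f(y_i)$ for every convex $f$ [3, Ch. II]. Thus $\prec$ is unaffected by applying the same invertible affine map to all entries, or by inserting or deleting entries common to both lists.

A design $d$ is *Schur-optimal* in a class if $z(d)\prec z(d')$ for every $d'$ in the class. It is *Schur-better* than $d'$ if $z(d)\prec z(d')$ and the two spectra differ.

Write
$$\frac{k_1^2}{v}=\theta+\gamma\quad(\theta\in\mathbb Z,\ 0\le\gamma<1),\qquad N=\Big\lfloor\frac1{1-\gamma}\Big\rfloor .$$
A design is *group-affine* if its replicates can be partitioned into groups so that, for $h\ne j$,
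$$|B_h\cap B_j|=\begin{cases}\theta&\text{if $h,j$ are in the same group,}\\ \theta+1&\text{otherwise.}\end{cases}$$
With one group it is called an $\mathrm{ECD}(\theta)$, and with $r$ groups an $\mathrm{ECD}(\theta+1)$ ("equal concurrence design").

Call $d$ *admissible* if it is group-affine with at most $N$ groups. In that case $t(d)$ denotes its list of group sizes, padded with zeros to length $N$.

**Theorem.**

**(a)** If $\gamma\le(r-1)/r$ and an admissible design exists, then the E-optimal designs are exactly the admissible designs.

**(b)** If $\gamma\ge(r-1)/r$, then every $\mathrm{ECD}(\theta+1)$ is Schur-optimal among all designs.

**(c)** If $d,d'$ are admissible and $t(d)\prec t(d')$, then $z(d)\prec z(d')$. A group-affine design with $N$ groups, whose sizes differ by at most one, is Schur-optimal among the E-optimal designs.

**(d)** In the first sentence of (c), $d$ is Schur-better than $d'$ if and only if $\gamma\neq\frac12$ and $t(d)$ is not a rearrangement of $t(d')$.

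### Previous work and what is new

Parts (a)–(c), for $r\le v-1$, are the main results of Morgan and Reck [9, Theorems 14 and 15]. The affine-resolvable case, with $k_1=k_2$ even, is due to Bailey, Monod and Morgan [2]. I know of no earlier proof of the general theorem other than that in [9].

The contribution here is the proof, which is compared with the original in Section 4. It uses no lemma of [9]. Beyond basic linear algebra and the above description of $\prec$, its only input is the following textbook inequality, used once, in (c).

> **Ky Fan's inequality [8].** If $A$ is real symmetric and $P$ is an orthogonal projection of rank $l$, then $\operatorname{tr}(PA)\le\sigma_l(A)$, where $\sigma_l(A)$ is the sum of the $l$ largest eigenvalues of $A$.

There are two small by-products. The hypothesis $r\le v-1$ is removed. Part (d) corrects [9, Theorem 15], whose wording asserts strict improvement without excluding $\gamma=\frac12$.

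Two classical ideas lie behind the argument. Testing E-optimality by the definiteness of a shifted matrix goes back to Takeuchi [10]. Treating such a matrix as a Gram matrix and exploiting integrality is familiar from Cameron, Goethals, Seidel and Shult [5]; see Cameron [4] for a use in design theory.

## 2. Proof

### Step 1. An $r\times r$ matrix

Put $\delta_{hj}=|B_h\cap B_j|-\theta$ for $h\ne j$, and $\delta_{hh}=0$. These numbers are integers. Define
$$H=(\gamma-\delta_{hj})_{h,j=1}^r,$$
and let $\eta(d)$ be its list of eigenvalues. Their sum is $r\gamma$ for every design.

Let $\kappa=1/k_1+1/k_2$, and let $W$ have the columns $w_h=\mathbf 1_{B_h}-(k_1/v)\mathbf 1\in\mathbf 1^\perp$. Then $|w_h|^2=1/\kappa$, and $\langle w_h,w_j\rangle=\delta_{hj}-\gamma$ for $h\neq j$. On $\mathbf 1^\perp$, the map $\Pi_h$ is the projection $\kappa w_hw_h^T$ onto $w_h$. Hence
$$C=rI-\kappa WW^T\ \text{ on }\mathbf 1^\perp,\qquad W^TW=(\kappa^{-1}+\gamma)I-H.$$
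The positive semidefinite matrices $WW^T$ and $W^TW$ have the same nonzero eigenvalues. So, up to copies of the largest possible value $r$, the list $z(d)$ is the image of $\eta(d)$ under the increasing map
$$L(x)=r-1+\kappa(x-\gamma).$$
Therefore
$$\min z(d)=L(\min\eta(d)),\qquad z(d)\prec z(d')\iff\eta(d)\prec\eta(d').\tag{1}$$

Since $\kappa\le1$, we have $L(0)>0$. Thus every design with $H$ positive semidefinite is connected.

### Step 2. The simplex

**Lemma.** *For any design, $H$ is positive semidefinite if and only if the design is admissible. If $H$ is positive definite, then the design is an $\mathrm{ECD}(\theta+1)$ and $\gamma>(r-1)/r$.*

*Proof.* Suppose that $H$ is positive semidefinite, and write $H_{hj}=\langle u_h,u_j\rangle$. Each $u_h$ has length $\sqrt\gamma<1$, so
$$0\le|u_h-u_j|^2=2\delta_{hj}<4 .$$
As $\delta_{hj}$ is an integer, it equals $0$ when $u_h=u_j$ and $1$ otherwise. So the design is group-affine, and its groups are the classes of equal vectors.

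If there are $n$ groups, the sum of the $n$ distinct vectors has squared length
$$n\gamma+n(n-1)(\gamma-1)=n\big(1-n(1-\gamma)\big).\tag{2}$$
This is nonnegative, so $n\le N$. If $H$ is positive definite, the $u_h$ are linearly independent. Then $n=r$ and (2) is positive, which gives $\gamma>(r-1)/r$.

For the converse, let $J$ denote an all-ones matrix. The $N\times N$ matrix $I-(1-\gamma)J$ has least eigenvalue $1-N(1-\gamma)\ge0$. It is therefore the Gram matrix of some $a_1,\dots,a_N\in\mathbb R^N$:
$$|a_i|^2=\gamma,\qquad\langle a_i,a_j\rangle=\gamma-1\quad(i\ne j).\tag{3}$$
Given an admissible design, assign its groups distinct labels from $\{1,\dots,N\}$ in any way, and put $u_h=a_i$ for $h$ in group $i$. Then $H$ is the Gram matrix of the $u_h$. ∎

### Step 3. Parts (a) and (b)

**(a)** By the lemma, every design has $\min\eta(d)\le0$, with equality exactly for the admissible designs. Now apply (1). ∎

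**(b)** We use an elementary observation. If $b\le a$ and $y\in\mathbb R^r$ has sum $(r-1)a+b$, then
$$(a,\dots,a,b)\prec y\iff\min y\le b.\tag{4}$$
Indeed, $\min y\le b$ says that the $r-1$ largest entries of $y$ have mean at least $a$. The same then holds for the $l$ largest entries, for every $l<r$.

An $\mathrm{ECD}(\theta+1)$ has $H=I-(1-\gamma)J$. Its spectrum is $(1,\dots,1,b)$, where $b=1-r(1-\gamma)\ge0$. By the lemma, a design $d$ that is not an $\mathrm{ECD}(\theta+1)$ has $\min\eta(d)\le0\le b$. Apply (4) and (1). ∎

### Step 4. Part (c)

Let $s=t(d)$ and $t=t(d')$. With the vectors (3), define
$$A(s)=\sum_{i=1}^N s_i\,a_ia_i^T ,$$
and define $A(t)$ likewise. If $U$ has $s_i$ columns equal to $a_i$ for each $i$, then $UU^T=A(s)$, while $U^TU$ is the matrix $H$ of $d$, up to the order of the replicates. So, apart from zeros, $A(s)$ has spectrum $\eta(d)$. Similarly $A(t)$ has spectrum $\eta(d')$, *whatever the order of the entries of $t$*.

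Fix $l\le N$. Let $P$ project onto the span of orthonormal eigenvectors for the $l$ largest eigenvalues of $A(s)$, and put $c_i=|Pa_i|^2$. Renumber the pairs $(a_i,s_i)$ so that $c_1\ge\dots\ge c_N$, and list $t$ in decreasing order. Since $s\prec t$, summation by parts gives
$$\sum_{i}(t_i-s_i)c_i=\sum_{j<N}(c_j-c_{j+1})\sum_{i\le j}(t_i-s_i)\ge0.\tag{5}$$
Hence, by Ky Fan's inequality,
$$\sigma_l(A(s))=\sum_i s_ic_i\le\sum_i t_ic_i=\operatorname{tr}(PA(t))\le\sigma_l(A(t)).$$
Both matrices have trace $r\gamma$. So $\eta(d)\prec\eta(d')$, and $z(d)\prec z(d')$ by (1).

An integer list can be made to have entries differing by at most one by repeatedly moving a unit from a largest entry to a smallest. Each move goes down in the order $\prec$. So a design with $N$ groups of nearly equal size is Schur-optimal among the admissible designs. If $\gamma\le(r-1)/r$, these are the E-optimal designs, by (a). Otherwise $N\ge r$, so a design with $N$ groups is an $\mathrm{ECD}(\theta+1)$, and (b) applies. ∎

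### Step 5. Part (d)

If $s$ is a rearrangement of $t$, the spectra agree. If $\gamma=\frac12$, then $N=2$ and $a_2=-a_1$ by (3). Thus $A(s)=A(t)=r\,a_1a_1^T$, and again the spectra agree.

In the remaining case, list both $s$ and $t$ in decreasing order. Inequality (5), with $c_i$ replaced by $s_i$, gives
$$\sum t_i^2-\sum s_i^2=\sum(t_i-s_i)^2+2\sum(t_i-s_i)s_i>0 .$$
By (3),
$$\operatorname{tr}A(t)^2=(1-\gamma)^2r^2+(2\gamma-1)\sum t_i^2,$$
and similarly for $s$. As $\gamma\ne\frac12$, the spectra differ. ∎

This completes the proof of the theorem.

## 3. The equal-concurrence theorems

The other general optimality theorems of [9], numbered 4–7 there, follow quickly from the same matrix $H$. This section is not needed for the theorem above. As in [9], assume here that $r\le v-1$ and that competitors are connected.

An $\mathrm{ECD}(\theta)$ has $H=\gamma J$, with spectrum $(r\gamma,0,\dots,0)$.

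**Theorem 4 of [9].** *If $\gamma=0$, an $\mathrm{ECD}(\theta)$ is Schur-optimal.*

*Proof.* The zero list is majorized by every list with sum zero. ∎

**Theorems 6 and 7 of [9].** *Let $d$ be any design. An $\mathrm{ECD}(\theta+1)$, say $d_1$, satisfies $z(d_1)\prec z(d)$ if and only if $\min z(d_1)\ge\min z(d)$. An $\mathrm{ECD}(\theta)$, say $d_0$, satisfies $z(d_0)\prec z(d)$ if and only if $F(d_0)\le F(d)$, where $F(d)$ is the $r$th smallest entry of $z(d)$.*

*Proof.* The first statement is (4) applied to $\eta(d)$. Since $F(d)=L(\max\eta(d))$, the second is (4) applied to $-\eta(d)$. ∎

**Theorem 5 of [9].** *If $\gamma\le\frac12$, an $\mathrm{ECD}(\theta)$ is E-optimal. It also minimizes $\sum f(z_i(d))$ whenever $f''>0$ and $f'''<0$ on $(0,r]$. In particular, it is type-1 optimal.*

In [9] this rests on a general theorem of Cheng [6]. We argue directly, by the standard device of bounding a function by its Hermite interpolant (as in [7]).

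*Proof.* E-optimality follows from (a). For the rest we may assume that $b:=r\gamma>0$. Let $g=f\circ L$, so that $g''>0$ and $g'''<0$.

For any design, $\sum\eta_i=b$. Every entry of $H$ has absolute value at least $\gamma$, so $\sum\eta_i^2\ge b^2$. By continuity there is an $\alpha\in[0,1]$ such that the numbers $y_i=\alpha\eta_i+(1-\alpha)\gamma$ satisfy
$$\sum y_i=b,\qquad\sum y_i^2=b^2 .$$
In particular, $y_i\le b$. Since $\gamma$ is the mean of the $\eta_i$, convexity gives $\sum g(\eta_i)\ge\sum g(y_i)$.

Let $q$ be the polynomial of degree at most two with $q(0)=g(0)$, $q'(0)=g'(0)$ and $q(b)=g(b)$. For $y\le b$, the interpolation remainder formula gives, for some $\xi$,
$$g(y)-q(y)=\tfrac16\,g'''(\xi)\,y^2(y-b)\ge0 .$$
The lists $y$ and $(b,0,\dots,0)$ have the same sum and the same sum of squares. Therefore
$$\sum g(\eta_i)\ge\sum q(y_i)=q(b)+(r-1)q(0)=g(b)+(r-1)g(0).$$
The right side is the value for an $\mathrm{ECD}(\theta)$. Finally, $\sum f(z_i(d))$ differs from $\sum g(\eta_i)$ by the constant $(v-1-r)f(r)$. ∎

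## 4. Comparison with the original proof

After reducing to an $r\times r$ matrix (Lemma 1 and Appendix A.1), the proof of the characterization in [9] has four stages.

1. Interlacing excludes concurrences other than $\theta$ and $\theta+1$ (Lemma 9, Corollary 16).
2. Rayleigh-quotient bounds reduce the problem to graphs whose centred adjacency matrix is negative semidefinite (Lemma 17, Corollary 18, Appendix A.2).
3. These graphs are classified by induction, starting from an exhaustive enumeration on 3, 4 and 5 vertices (Lemma 19, Appendix A.3).
4. An eigenvalue computation for the surviving block matrices bounds the number of groups (Lemma 20, Appendix A.4).

Stage 3 could be replaced by the known fact that an adjacency matrix is a Euclidean distance matrix exactly when the graph is complete multipartite [1, Theorem 3.1]. That would leave the other three stages in place.

The lemma in Step 2 replaces all four. The matrix $H$ appears in [9, (14)], but only for designs already shown to be group-affine. The simplification is to factor it for an *arbitrary* competitor that meets the bound. The identity $|u_h-u_j|^2=2\delta_{hj}$ then gives both the allowed concurrences and the partition into groups. The length of a single vector gives the bound on the number of groups.

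For (c), Morgan and Reck use the same underlying symmetry as Step 4, through matrix square roots, doubly stochastic matrices, Birkhoff's theorem and a symmetrization theorem. Here the simplex is already available, and it suffices to place the largest groups at the vertices with the longest projections.

**Two examples.** Neither by-product is vacuous.

- Take $(k_1,k_2,r)=(3,2,6)$, with the six pairs from $\{1,2,3,4\}$ as the small blocks. Here $\theta=1$, $\gamma=\frac45$ and $N=5$. The design is group-affine with three groups, each formed by two disjoint pairs. By (a) it is E-optimal, although $r>v-1$.
- Take $(k_1,k_2,r)=(15,3,2)$, so that $\theta=12$ and $\gamma=\frac12$. If the two small blocks are disjoint, then $t(d)=(2,0)$. If they share one point, then $t(d)=(1,1)$. The two designs have the same spectrum, so the exception in (d) does occur.
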